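\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\tg}{\tilde\gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title[Optimal regularity of co-moving volumes]{Optimal regularity of co-moving volumes in two-phase flows with slip and phase change}
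\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much regularity a control volume retains in a sharp-interface two-phase flow with slip and phase change. The velocity is Lipschitz in each phase and jumps across the moving interface. Pathlines may therefore branch, and co-moving volumes are the attainable sets introduced by Bothe and K\"ohne. We prove that, outside a set of initial points of measure $O(\lambda^{-2})$, pathlines are Lipschitz stable with constant $e^\lambda$, both against all other pathlines and against those of diffuse-interface approximations. Hence the $\eps$-neighborhood of the boundary of a co-moving volume has measure $O(|\log\eps|^{-2})$ at all times, and such flows mix at most exponentially fast. The logarithmic rate is optimal. We also construct an incompressible flow, $C^\infty$ in each phase up to a flat interface, in which every control volume that cuts the interface transversally has infinite perimeter, and a boundary of full upper Minkowski dimension, at every positive time. Thus the boundary integrals in the two-phase Reynolds transport theorem cannot in general be continued beyond the initial time.
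\end{abstract}
\maketitle

\section{Introduction}
\noindent
The integral balance laws of continuum mechanics are stated for volumes that move with the fluid. If the velocity $v$ is Lipschitz in space, the kinematic equation
\begin{equation}\label{eq:ode}
\dot x(t)=v(t,x(t))
\end{equation}
generates a bi-Lipschitz flow map $\Phi_0^t$. A smooth control volume $G_0$ is carried to a set $G(t)=\Phi_0^t(G_0)$ whose boundary has finite area, and the Reynolds transport theorem
\begin{equation}\label{eq:rtt}
\frac{d}{dt}\int_{G(t)}\phi\,dx=\int_{G(t)}\partial_t\phi\,dx+\int_{\partial G(t)}\phi\,v\cdot \mathbf n\,dS
\end{equation}
holds. The same boundary carries the contact forces in the balance of momentum.

In a two-phase flow, $v$ jumps across a moving interface. Phase change permits a jump of the normal component, and slip is a jump of the tangential component. Bothe \cite{Bo} proved that \eqref{eq:ode} remains uniquely solvable if there is no slip. Bothe and K\"ohne \cite{BK} showed that uniqueness can fail when both effects are present. They defined $G(t)$ as the attainable set of a differential inclusion and proved a two-phase version of \eqref{eq:rtt} at the initial time, for $C^2$ control volumes in $\R^3$ that are transversal to the interface. In their main example the boundary of $G(t)$ forms edges and later a cusp. This leaves open whether anything worse can happen, whether $\partial G(t)$ at least keeps a finite area, and how the flow depends on the initial point.

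The theory of rough vector fields does not settle these questions. A two-phase velocity is of bounded variation and nearly incompressible. It thus has a unique regular Lagrangian flow in the sense of DiPerna--Lions and Ambrosio \cite{DL,Am,BB}, and this flow is differentiable in measure \cite{BDN}. Such a flow is a selection of solutions, whereas an attainable set is made of all of them; see Soga \cite{So} for transport theorems in the DiPerna--Lions framework. Sharp quantitative estimates are known for $W^{1,p}$ fields with $p>1$, by Crippa--De Lellis \cite{CDL} and Bru\'e--Nguyen \cite{BN}. They rest on the maximal function of $\nabla v$, which is not integrable at a jump. For $BV$ fields there are weaker estimates \cite{Ng,HS} and results for steady planar flows \cite{BM}. Bressan's conjectured exponential bound on mixing \cite{Br} was recently disproved in the $BV$ class by Bou-Rabee and Cooperman \cite{BRC}, with a construction that uses slip along lines.

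The present paper identifies the regularity that survives. For a bounded measurable set $G\subset\R^n$ put
\[
N_\eps(G):=\{x:\dist(x,\partial G)<\eps\},\qquad m(G,\eps):=\sup_{|h|\le\eps}|G\,\triangle\,(G+h)| .
\]
Then $m(G,\eps)\le|N_{2\eps}(G)|$ and $m(G,\eps)\le\eps\Per(G)$. The second quantity does not see null sets, such as the one-dimensional arcs that attainable sets may contain.

\begin{theorem}[Optimal regularity of co-moving volumes]\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] In every two-phase flow satisfying Assumption~\ref{ass} on $[0,T]$, and for every compact $G_0$ with Lipschitz boundary,
\[
\sup_{0\le t\le T}|N_\eps(G(t))|=O\big(|\log\eps|^{-2}\big)\qquad\text{as }\eps\to0 .
\]
\item[(b)] Let $\omega:(0,1)\to(0,\infty)$ satisfy $\omega(\eps)\to0$ as $\eps\to0$. There is an incompressible two-phase flow with a flat stationary interface and $C^1$ one-sided velocities such that
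\begin{equation}\label{eq:loss}
\limsup_{\eps\to0}\ \frac{m(G(t),\eps)}{\omega(\eps)\,|\log\eps|^{-2}}=\infty\qquad\text{for every }t>0,
\end{equation}
whenever $G_0$ is the closure of a bounded $C^1$ domain, meets the interface, and has its boundary transversal to the interface.
\item[(c)] If $\omega(\eps)|\log\eps|^k\to0$ for every $k$, the one-sided velocities in \textup{(b)} can be taken $C^\infty$ in space and time, with all derivatives bounded.
\end{enumerate}
\end{theorem}

We add four comments.

(i) Take $\omega(\eps)=\exp(-|\log\eps|^{1/2})$ in (c). Then $m(G(t),\eps)/\eps^s$ is unbounded for all $s>0$ and $t>0$. Hence $\Per(G(t))=\infty$ and $\HH(\partial G(t))=\infty$, the indicator of $G(t)$ lies in no space $W^{s,1}$ with $s>0$, and $\partial G(t)$ has upper Minkowski dimension $n$. So $G(t)$ has no finite Gauss--Green measure against which fluxes or tractions could be integrated. In this sense the restriction to the initial time in the boundary-integral theorem of \cite{BK} is necessary, even for $C^\infty$ data. The example can be made physically consistent in the sense of \cite{BK}; see Proposition~\ref{prop:phys}.

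(ii) Part (a) comes from a stability estimate for individual pathlines, Theorem~\ref{thm:stab}. The rate in (a) is the one that \cite{BN} gives for velocity fields in $W^{1,2}$, although a field with a jump is not even in $H^{1/2}_{\rm loc}$. As in the one-sided estimates of \cite{CC,BCD}, which require $\nabla v\in L^p$ with $p>n$ or $\nabla v\in L^{n,1}$, a good pathline is compared with every other solution.

(iii) The same estimate gives convergence rates for the sharp-interface limit of pathlines and of co-moving volumes, and an exponential lower bound on the mixing scale. By \cite{BRC}, such a bound does not follow from a uniform bound on the total variation of $v$.

(iv) Several ingredients have precedents. Using the mass balance to build an adapted distance between pathlines is the idea of \cite{Bo}. Anisotropic weights go back to Bouchut \cite{Bou}; see also \cite{BBC}. Loss of regularity is obtained from rescaled mixing flows in \cite{Ja,ACM,CEIM,BN}, for fields with unbounded gradient, and the piecewise linear maps we use are variants of those of Wojtkowski \cite{Wo}. The main new steps are a covering argument on the interface, which replaces the maximal function, and the observation that slip lets a flat interface produce arbitrarily fast shears while the bulk gradients stay small.

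\medskip
Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:two} treats the relative motion of two fluid elements. The stability theorem and part (a) are proved in Section~\ref{sec:stab}, and parts (b) and (c) in Section~\ref{sec:loss}. Auxiliary results are collected in two appendices.

\section{Sharp-Interface Setting and Two-Phase Flow Map}\label{sec:setting}
Let $J=[0,T]$ and $n\ge2$. For $t\in J$, a hypersurface $\Sigma(t)$, closed as a subset of $\R^n$, separates $\R^n$ into the open phases $\Omega^\pm(t)$. We write $d_\Sigma(t,\cdot)$ for the signed distance to $\Sigma(t)$, positive in $\Omega^+(t)$. On the interface, $\mathbf n_\Sigma=\nabla d_\Sigma$ is the normal and $V_\Sigma=-\partial_td_\Sigma$ is the speed of normal displacement.

\begin{assum}[Two-phase flow]\label{ass}\
\begin{enumerate}
\item[(i)] The function $d_\Sigma$ is continuous. For some $r_0>0$ it is $C^1$ on $\{|d_\Sigma|<2r_0\}$, and there $\partial_td_\Sigma$ and $\nabla d_\Sigma$ are bounded and Lipschitz in $x$, uniformly in $t$.
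\item[(ii)] The one-sided velocities $v^\pm:J\times\R^n\to\R^n$ are continuous, bounded by $V$, and Lipschitz in $x$, uniformly in $t$.
\item[(iii)] The densities $\rho^\pm:J\times\R^n\to[\rho_*,\rho^*]\subset(0,\infty)$ are Lipschitz, and the interfacial mass balance holds:
\begin{equation}\label{eq:mass}
\rho^+(v^+\cdot\mathbf n_\Sigma-V_\Sigma)=\rho^-(v^-\cdot\mathbf n_\Sigma-V_\Sigma)\qquad\text{on }\Sigma(t).
\end{equation}
\end{enumerate}
\end{assum}

Condition (i) holds on compact time intervals for the compact $\mathcal C^{1,2}$-families of moving hypersurfaces used in \cite{BK}; see \cite[Lemma~3 and Corollary~1]{Bo}. Fields given only on the closed phases, or only inside an impermeable container, are covered after extension. No condition is imposed on the tangential jump of the velocity.

We put $v=v^\pm$ and $\rho=\rho^\pm$ in $\Omega^\pm(t)$, and we let $g\in L^\infty$ be the phasewise expression $\partial_t\rho+\dv(\rho v)$. Set
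\[
M:=\frac{\rho^*}{\rho_*}\exp\Big(\frac{T\|g\|_\infty}{\rho_*}\Big).
\]
If mass is conserved in the bulk, then $g=0$ and $M=\rho^*/\rho_*$. In Sections~\ref{sec:setting}--\ref{sec:stab} and Appendix~\ref{app:A}, constants $C$ depend only on $n$, $r_0$ and the bounds and Lipschitz constants in Assumption~\ref{ass}. They do not depend on $T$.

Fix a smooth odd function $\chi$ with $0\le\chi'\le1$ which is the identity on $[0,r_0]$ and constant on $[3r_0/2,\infty)$, and put $d:=\chi(d_\Sigma)$. Then $d$ is $C^1$ on $J\times\R^n$ and $1$-Lipschitz in $x$, and its first derivatives are bounded and Lipschitz in $x$. The functions
\[
\mu^\pm:=\rho^\pm(\partial_td+v^\pm\cdot\nabla d)
\]
are bounded and Lipschitz in $x$. By \eqref{eq:mass} they agree on the interface, where they equal the mass transfer rate. Hence the function $\mu$ given by $\mu^\pm$ on the closure of $\Omega^\pm(t)$ is Lipschitz in $x$ on all of $\R^n$, and
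\begin{equation}\label{eq:mu}
|\mu^\pm-\mu|\le C|d| .
\end{equation}

Following \cite{BK}, let $\hat v=\{v^\pm\}$ in $\Omega^\pm(t)$ and $\hat v=\operatorname{conv}\{v^+,v^-\}$ on $\Sigma(t)$. A \emph{pathline} is an absolutely continuous curve $\gamma:J\to\R^n$ with $\dot\gamma\in\hat v(t,\gamma)$ a.e. The map $\hat v$ is bounded and upper semicontinuous with compact convex values. So at least one pathline passes through each point of $J\times\R^n$, and uniform limits of pathlines are pathlines \cite{AC,De}. The flow map and the co-moving volume are
\[
\hat\Phi_s^t(x):=\{\gamma(t):\gamma\text{ a pathline},\ \gamma(s)=x\},\qquad G(t):=\hat\Phi_0^t(G_0).
\]
If $G_0$ is compact, so is $G(t)$.

We also compare pathlines with those of a diffuse interface of thickness $\delta$, where $0<\delta\le\delta_0:=\min\{1,r_0/2\}$. A \emph{profile} is a continuous function $\Theta:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. With $\Theta$ evaluated at $d/\delta$, the mixture density and the barycentric velocity are given by
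\begin{equation}\label{eq:diffuse}
\rho_\delta:=\Theta\rho^++(1-\Theta)\rho^-,\qquad \rho_\delta v_\delta:=\Theta\rho^+v^++(1-\Theta)\rho^-v^- .
\end{equation}
A \emph{$\delta$-pathline} is an absolutely continuous curve $\tg$ on $J$ with $|\dot{\tg}-v_\delta(t,\tg)|\le\delta$ a.e., for some profile. A $0$-pathline is a pathline.

\begin{definition}[Stable pathlines]\label{def:stable}
A pathline $\gamma$ is \emph{$\lambda$-stable} if
\begin{equation}\label{eq:stable}
|\tg(t)-\gamma(t)|\le e^\lambda\big(|\tg(s)-\gamma(s)|+\delta\big)
\end{equation}
for all $s,t\in J$, all $\delta\in[0,\delta_0]$ and all $\delta$-pathlines $\tg$. We put
\[
S_\lambda(t):=\{\gamma(t):\gamma\text{ is $\lambda$-stable}\}.
\]
\end{definition}

The set $S_\lambda(t)$ is closed by the Arzel\`a--Ascoli theorem. Exactly one pathline passes through each of its points at time $t$. The map $\hat\Phi_s^t$ is single-valued and $e^\lambda$-bi-Lipschitz from $S_\lambda(s)$ onto $S_\lambda(t)$.

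\section{Relative Motion of Two Fluid Elements}\label{sec:two}
Let $\gamma$ be a pathline and $\tg$ a $\delta$-pathline, $0\le\delta\le\delta_0$. Their full and normal separations are
\[
p(t):=|\tg(t)-\gamma(t)|,\qquad q(t):=|d(t,\tg(t))-d(t,\gamma(t))|\le p(t).
\]
The next lemma shows that the jump of the velocity acts directly only on $p$.

\begin{lemma}\label{lem:two}
There is $L\ge1$, depending on the same quantities as $C$, such that for all $s,t\in J$, with $I$ the interval between them,
\begin{align}
p(t)&\le p(s)+L\int_I(p+\delta)\,du+L\,\big|\{u\in I:|d(u,\gamma(u))|\le q(u)+\delta\}\big|,\label{eq:p}\\
q(t)&\le L\,(q(s)+\delta)+L\int_I(p+\delta)\,du.\label{eq:q}
\end{align}
\end{lemma}

\begin{proof}
Write $y=d(t,\gamma(t))$ and $\tilde y=d(t,\tg(t))$. Both are Lipschitz in $t$ with constant $C$. If $|y|>q+\delta$, then $\tilde y$ has the sign of $y$ and $|\tilde y|>\delta$. Both curves are then driven by the same one-sided field, and $|\dot{\tg}-\dot\gamma|\le Cp+\delta$. At almost all other times $|\dot{\tg}-\dot\gamma|\le2V+1$. This proves \eqref{eq:p}.

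Put $P_0(z)=\max\{z,0\}$ and $P_\delta(z)=\int_0^z\Theta(z'/\delta)\,dz'$ for $\delta>0$, so that $|P_\delta-P_0|\le\delta$. We claim that a.e.\ in $J$
\begin{equation}\label{eq:flux}
\rho^+(t,\tg)\frac{d}{dt}P_\delta(\tilde y)+\rho^-(t,\tg)\frac{d}{dt}\big(\tilde y-P_\delta(\tilde y)\big)=\mu(t,\tg)+O(\delta).
\end{equation}
For $\delta>0$ the left-hand side is $\rho_\delta\,\dot{\tilde y}=\Theta\mu^++(1-\Theta)\mu^-+O(\delta)$. The convex combination equals $\mu$ if $|\tilde y|\ge\delta$, and $\mu+O(\delta)$ otherwise, by \eqref{eq:mu}. For $\delta=0$ the claim is clear where $\tilde y\ne0$. At almost every time with $\tilde y=0$ both derivatives in \eqref{eq:flux} vanish, while $\dot{\tilde y}$ is a convex combination of $\mu/\rho^+$ and $\mu/\rho^-$. Thus $\mu(t,\tg)=0$ at those times, and \eqref{eq:flux} follows. It also applies to $\gamma$, with $\delta=0$.

Now let $r^\pm(t):=\rho^\pm(t,\gamma(t))$ and
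\[
Z:=r^+\big[P_\delta(\tilde y)-P_0(y)\big]+r^-\big[\tilde y-P_\delta(\tilde y)-y+P_0(y)\big].
\]
Both brackets are bounded by $q+\delta\le p+\delta$. The functions $r^\pm$ are Lipschitz, and $|r^\pm-\rho^\pm(t,\tg)|\le Cp$. Hence \eqref{eq:flux} gives
\[
|\dot Z|\le|\mu(t,\tg)-\mu(t,\gamma)|+C(p+\delta)\le C(p+\delta).
\]
The function $z\mapsto r^+P_0(z)+r^-(z-P_0(z))$ has slopes in $[\rho_*,\rho^*]$, so $\rho_*q-C\delta\le|Z|\le\rho^*q+C\delta$. Integration yields \eqref{eq:q}.
\end{proof}

On a time interval of length $\tau$, the natural measure of separation is
\[
D_\tau(t):=\tau p(t)+q(t)+\delta .
\]
Its growth is controlled by the residence time of $\gamma$ near the interface,
\[
\res_I(\gamma,r):=\big|\{t\in I:|d(t,\gamma(t))|\le r\}\big| .
\]
From now on $b:=1/(16L^2)$.

\begin{lemma}[Confinement]\label{lem:conf}
Let $I\subset J$ be a compact interval of length at most $\tau$, where $0<\tau\le1/(2L)$. Let $r>0$ satisfy $\res_I(\gamma,r)\le br/\tau$. If $D_\tau(s)\le r/(12L)$ for some $s\in I$, then $D_\tau\le r$ on $I$.
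\end{lemma}

\begin{proof}
Let $I'\subset I$ be the maximal interval containing $s$ on which $D_\tau\le r$, and put $\bar p:=\delta+\max_{I'}p$. On $I'$ we have $q+\delta\le r$. So \eqref{eq:p} gives $\bar p\le p(s)+\delta+\bar p/2+Lbr/\tau$, and therefore
\[
\tau\bar p\le2D_\tau(s)+\frac{r}{8L}.
\]
By \eqref{eq:q}, $q+\delta\le2LD_\tau(s)+L\tau\bar p$ on $I'$. Hence, on $I'$,
\[
D_\tau\le2LD_\tau(s)+2L\tau\bar p\le6LD_\tau(s)+\frac r4\le\frac{3r}4 .
\]
By continuity, $I'=I$.
\end{proof}

\section{Stability Theorem for the Two-Phase Flow Map}\label{sec:stab}
For a bounded set $K$, let
\[
A(K):=\sup_{t\in J}\HH\big(\Sigma(t)\cap\{\dist(\cdot,K)\le VT+1\}\big).
\]
This number is finite by Lemma~\ref{lem:geo}. For a compact interface it is at most the largest total area.

\begin{theorem}[Stability of pathlines]\label{thm:stab}
Under Assumption~\ref{ass} there is a constant $C$ such that, for every bounded Borel set $K$, every $t_0\in J$ and every $\lambda\ge C(1+T)$,
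\begin{equation}\label{eq:tail}
|K\setminus S_\lambda(t_0)|\le C\,M\,A(K)\,\frac{(1+T)^2}{\lambda^2}.
\end{equation}
\end{theorem}

The idea is as follows. By Lemma~\ref{lem:conf}, a pathline is stable on a time window of length $\tau$ unless it lingers at some distance $r$ from the interface. In that case, a patch of the space-time interface can be traced back into a flat box around the position of the pathline at the start of the window. Disjoint boxes receive disjoint patches, whatever their sizes. The area of the interface therefore limits the volume of the lingering points to $O(\tau^2)$, for all scales $r$ at once. Windows in which a pathline lingers are then bisected, and each bisection costs a fixed factor.

\begin{proof}
\emph{Notation.} Put $A=A(K)$. Let $\varrho_0\le1$ be the radius from Lemma~\ref{lem:geo}, and let $C_0$ bound the Lipschitz constant of $t\mapsto d(t,\gamma(t))$ for all pathlines. Fix $\tau_0>0$ with
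\begin{equation}\label{eq:tau0}
\tau_0\le\frac1{2L},\qquad\frac{360L\tau_0}{b}\le\varrho_0,\qquad\frac{\tau_0^2}{b}+C_0\tau_0\le\frac{r_0}2 .
\end{equation}
Put $\tau_j=2^{-j}\tau_0$ and $k_0=\lceil T/\tau_0\rceil\le C(1+T)$. The \emph{windows of level} $j\ge0$ are the intervals $[k\tau_j,(k+1)\tau_j]\cap J$ with integers $0\le k<T/\tau_j$. There are at most $k_02^j$ of them, and each is the union of its one or two children of level $j+1$. A window $I$ of level $j$ is \emph{critical} for a pathline $\gamma$ if
\begin{equation}\label{eq:crit}
\res_I(\gamma,r)>\frac{br}{\tau_j}\qquad\text{for some }r\in2^{\Z}.
\end{equation}
This is a Borel condition on $\gamma$, since $\res_I(\cdot,r)$ is upper semicontinuous for uniform convergence. Let $\nu(\gamma)$ be the total number of critical windows of all levels.

\medskip
\emph{Step 1: the volume of the lingering points.}

\smallskip
\emph{Claim 1.} Let $I$ be a window of level $j$ with left endpoint $t_I$, and put $\tau=\tau_j$. Let $B_I$ be the set of points $\gamma(t_I)$, where $\gamma$ is a pathline with $\gamma(t_0)\in K$ for which $I$ is critical. Then $B_I$ is contained in a Borel set of measure at most $CA\tau^2$.

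\smallskip
For each $z\in B_I$ choose such a pathline $\gamma_z$. Since $\res_I\le\tau$, every $r$ in \eqref{eq:crit} satisfies $r<\tau^2/b$. Let $r_z$ be the largest one for $\gamma_z$, and let $R_z$ be the element of $2^{\Z}$ in $[36Lr_z,72Lr_z)$. By maximality,
\begin{equation}\label{eq:max}
\res_I(\gamma_z,r_z)>\frac{br_z}\tau,\qquad\res_I(\gamma_z,R_z)\le\frac{bR_z}\tau .
\end{equation}
Let $Q(z,R)$ denote the closed ball of the metric
\[
(z,z')\mapsto\tau|z-z'|+|d(t_I,z)-d(t_I,z')| .
\]
The $5r$-covering lemma \cite[Theorem~1.2]{He} gives countably many points $z_i\in B_I$ such that the balls $Q_i=Q(z_i,R_{z_i})$ are pairwise disjoint and the balls $Q(z_i,5R_{z_i})$ cover $B_I$. We write $\gamma_i,r_i,R_i$ for the corresponding objects.

By \eqref{eq:tau0}, $|d(t_I,z_i)|\le r_i+C_0\tau\le r_0/2$ and $5R_i/\tau\le\varrho_0$. Lemma~\ref{lem:geo} therefore yields
\begin{equation}\label{eq:box}
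|Q(z_i,5R_i)|\le Cr_i\Big(\frac{r_i}\tau\Big)^{n-1}=C\tau\Big(\frac{r_i}\tau\Big)^n .
\end{equation}

If $t\in I$ and $|d(t,\gamma_i(t))|\le r_i$, let $E_i(t)$ be the part of $\Sigma(t)$ within distance $r_i/\tau$ of a point of $\Sigma(t)$ nearest to $\gamma_i(t)$. Otherwise let $E_i(t)=\emptyset$. A nonempty $E_i(t)$ has area at least $C^{-1}(r_i/\tau)^{n-1}$ by Lemma~\ref{lem:geo}. Its points lie within $2r_i/\tau\le1$ of $\gamma_i(t)$, and thus within $VT+1$ of $K$.

For fixed $t$, the sets $E_i(t)$ are pairwise disjoint. Indeed, let $\xi\in E_i(t)$ and let $\tg$ be any pathline with $\tg(t)=\xi$. For the pair $(\gamma_i,\tg)$ we have $D_\tau(t)\le3r_i\le R_i/(12L)$. By \eqref{eq:max} and Lemma~\ref{lem:conf}, $D_\tau(t_I)\le R_i$, that is, $\tg(t_I)\in Q_i$. This can hold for only one index $i$. Consequently,
\[
\sum_{i:\,E_i(t)\ne\emptyset}\Big(\frac{r_i}\tau\Big)^{n-1}\le CA\qquad\text{for every }t\in I .
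\]
We integrate over $I$ and use the first inequality in \eqref{eq:max} to obtain $b\sum_i(r_i/\tau)^n\le CA\tau$. Together with \eqref{eq:box}, this proves Claim~1.

\medskip
\emph{Step 2: amplification along the tree of windows.}

\smallskip
\emph{Claim 2.} There is a constant $C_1$ such that every pathline with $\nu(\gamma)<\infty$ is $\lambda$-stable for $\lambda\ge C_1(k_0+\nu(\gamma))$.

\smallskip
Fix a $\delta$-pathline $\tg$. For a window $I$ of level $j$, let $\nu_I$ be the number of critical windows among $I$ and its descendants. We show by induction on $\nu_I$ that
\begin{equation}\label{eq:tree}
D_{\tau_j}(t)\le24L\,(48L)^{\nu_I}\,D_{\tau_j}(s)\qquad\text{for all }s,t\in I .
\end{equation}
If $I$ is not critical, Lemma~\ref{lem:conf} applies to every $r\in2^{\Z}$ with $r\ge12LD_{\tau_j}(s)$. Taking the infimum of these $r$ gives $D_{\tau_j}(t)\le24LD_{\tau_j}(s)$. If $I$ is critical, the counts of its children add up to $\nu_I-1$. We apply \eqref{eq:tree} on the children and use $D_{\tau_{j+1}}\le D_{\tau_j}\le2D_{\tau_{j+1}}$. The resulting factor is at most $2(24L)^2(48L)^{\nu_I-1}=24L(48L)^{\nu_I}$, as required.

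Now apply \eqref{eq:tree} successively on the windows of level $0$. Since $\tau_0p\le D_{\tau_0}\le2(p+\delta)$, we find
\[
p(t)\le\frac2{\tau_0}(24L)^{k_0}(48L)^{\nu(\gamma)}\big(p(s)+\delta\big)\qquad\text{for all }s,t\in J .
\]
This proves Claim~2.

\medskip
\emph{Step 3: counting the critical windows.}

\smallskip
Lemma~\ref{lem:pi} provides a measure $\pi$ on pathlines whose marginal at time $t_0$ is Lebesgue measure on $K$, and whose marginals at all times are at most $M$ times Lebesgue measure. By Claim~1, a given window of level $j$ is critical on a set of $\pi$-measure at most $CMA\tau_j^2$.

Fix an integer $l\ge0$. There are fewer than $k_02^l$ windows of level less than $l$. The number $\nu_l(\gamma)$ of critical windows of level at least $l$ satisfies
\[
\int\nu_l\,d\pi\le\sum_{j\ge l}k_02^j\,CMA\,\tau_j^2\le CMA\,k_02^{-l}.
\]
Markov's inequality gives
\[
\pi\big(\nu>2k_02^l\big)\le\pi\big(\nu_l>k_02^l\big)\le CMA\,4^{-l}.
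\]
Given $\lambda\ge3C_1k_0$, take the largest $l$ with $3C_1k_02^l\le\lambda$. Then $2^{-l}\le6C_1k_0/\lambda$. By Claim~2, every pathline with $\gamma(t_0)\notin S_\lambda(t_0)$ has $\nu(\gamma)>2k_02^l$. Hence $|K\setminus S_\lambda(t_0)|\le CMA\,k_0^2/\lambda^2$, which is \eqref{eq:tail}.
\end{proof}

Letting $\lambda\to\infty$, we see that almost every initial point lies on exactly one pathline. Moreover, for almost every initial point the diffuse-interface pathlines converge to it with error $O(\delta)$, uniformly in time and in the profile. The interfacial mass balance cannot be dropped: for $v=-\sgn(x_2)e_2$, all pathlines starting in $\{|x_2|<T\}$ merge with others, so none of them is stable.

We turn to volumes. For a Lipschitz profile the field $v_\delta$ is Lipschitz in $x$. We write $G_\delta(t)$ for the image of $G_0$ under its classical flow.

\begin{corollary}[Boundary layer and sharp-interface limit]\label{cor:vol}
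Let $G_0$ be compact, and put $A_0:=A(\{\dist(\cdot,G_0)\le VT+1\})$. For $t\in J$, $0<\eps\le\delta_0$ and $\lambda\ge C(1+T)$, each of the sets $N_\eps(G(t))$ and $G_\eps(t)\,\triangle\,G(t)$ has measure at most
\begin{equation}\label{eq:vol}
M\,\big|N_{2e^\lambda\eps}(G_0)\big|+CMA_0\,\frac{(1+T)^2}{\lambda^2}.
\end{equation}
In particular, if $|N_r(G_0)|=O(|\log r|^{-2})$ as $r\to0$, then both sets have measure $O(|\log\eps|^{-2})$, uniformly in $t\in J$.
\end{corollary}

\begin{proof}
Let $K$ be either set; then $A(K)\le A_0$. By Theorem~\ref{thm:stab}, $|K\setminus S_\lambda(t)|$ is bounded by the second term in \eqref{eq:vol}. Let $x\in K\cap S_\lambda(t)$, and let $\gamma$ be the unique pathline with $\gamma(t)=x$. We show that $\gamma(0)\in N_{2e^\lambda\eps}(G_0)$.

If $K=N_\eps(G(t))$, there are points $x'\in G(t)$ and $x''\notin G(t)$ within distance $\eps$ of $x$. Some pathline through $x'$ at time $t$ starts in $G_0$, and every pathline through $x''$ at time $t$ starts outside $G_0$. By \eqref{eq:stable}, both starting points lie within $e^\lambda\eps$ of $\gamma(0)$.

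If $K=G_\eps(t)\,\triangle\,G(t)$, let $\tg$ be the integral curve of $v_\eps$ with $\tg(t)=x$. Exactly one of $\gamma(0)$ and $\tg(0)$ lies in $G_0$, and their distance is at most $e^\lambda\eps$.

In both cases $\dist(\gamma(0),\partial G_0)\le e^\lambda\eps$. Lemma~\ref{lem:pi}, applied to $K\cap S_\lambda(t)$ at time $t$, now gives $|K\cap S_\lambda(t)|\le M|N_{2e^\lambda\eps}(G_0)|$. For the last assertion take $\lambda=\frac12|\log\eps|$.
\end{proof}

A compact set with Lipschitz boundary satisfies $|N_r(G_0)|=O(r)$, so Theorem~\ref{thm:main}(a) follows. Note also that the regularity class $|N_r|=O(|\log r|^{-2})$ is preserved by the flow.

\begin{corollary}[Mixing is at most exponential]\label{cor:mix}
Let $G_0$ be compact with $|N_r(G_0)|\le Pr$ for $0<r\le1$. Suppose that $0<\eps\le\delta_0$ and that every ball of radius $\eps$ centered in a set of volume $\theta>0$ meets both $G(T)$ and its complement. Then
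\[
\eps\ge\frac12\min\Big\{1,\frac{\theta}{2MP}\Big\}\exp\Big(-C(1+T)\big(1+\sqrt{MA_0/\theta}\,\big)\Big).
\]
\end{corollary}

\begin{proof}
The hypothesis gives $|N_{\eps}(G(T))|\ge\theta$. Take $\lambda=C(1+T)(1+\sqrt{MA_0/\theta})$ with $C$ so large that the second term in \eqref{eq:vol} is at most $\theta/2$. Then either $2e^\lambda\eps>1$ or $2MPe^\lambda\eps\ge\theta/2$.
\end{proof}

If mass is conserved, the bounds in Assumption~\ref{ass} hold for all times, and the interface has bounded area, then $M$ and $A_0$ are bounded independently of $T$. The mixing scale is then at least $ce^{-C'T}$.

\section{Instantaneous Loss of Regularity}\label{sec:loss}
In this section $\Sigma=\{x_2=0\}$, $\Omega^\pm=\{\pm x_2>0\}$, $\rho\equiv1$ and
\begin{equation}\label{eq:ex}
v^\pm(t,x)=\pm e_1+a(t,x_1)\,e_2 .
\end{equation}
These fields are divergence-free and have the common mass transfer rate $a$. They satisfy Assumption~\ref{ass} if $a$ is bounded in $C^1$. The example in \cite{BK} is the case $a=x_1$. Parts (b) and (c) of Theorem~\ref{thm:main} are contained in the following result.

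\begin{theorem}[Loss of regularity]\label{thm:loss}
Let $\omega:(0,1)\to(0,\infty)$ satisfy $\omega(\eps)\to0$ as $\eps\to0$. There is $a\in C^1(\R^2)$, with $\|a\|_{C^1}\le1/4$ and $a=0$ for $t\notin(0,1)$, such that the flow \eqref{eq:ex} has property \eqref{eq:loss} for every $G_0$ as in Theorem~\textup{\ref{thm:main}(b)}. If $\omega(\eps)|\log\eps|^k\to0$ for every $k$, then $a$ can be chosen $C^\infty$ with all derivatives bounded.
\end{theorem}

To see the mechanism, move a thin horizontal layer down through the interface and back up, at a small speed. Lower particles spend more time in the lower phase, where they travel to the left. The layer is therefore sheared, and the slower the motion, the stronger the shear. We alternate such sweeps with small vertical displacements that depend on $x_1$. This imitates a hyperbolic map, and one iterate takes a time $\ell$ in a layer of thickness $o(\ell^2)$. Slip itself brings the boundary of $G(t)$ into that layer, because it lays a piece of the boundary along the interface.

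\begin{proof}
The coordinates $x'=(x_3,\dots,x_n)$, if present, are constant along pathlines. We use the constant $\Lambda$, the functions $h_k$, the maps $F_k$ and $\mathcal F_N$, and the pairing $\iota_N$ on $W_N$ from Lemma~\ref{lem:pair}.

\medskip
\emph{Step 1: a model stage.}

\smallskip
Consider the planar system
\begin{equation}\label{eq:model}
\dot X=\sgn Y,\qquad\dot Y=f_N(s,X),
\end{equation}
where $\dot X\in[-1,1]$ on $\{Y=0\}$. Fix a smooth function $\beta$ which is positive on $(0,1)$, zero elsewhere, and has integral $1$. Fix also a smooth function $\zeta$ on an interval $[0,s_0]$ which vanishes near the endpoints, decreases to $-(\Lambda+4)$ and then increases back to $0$, with $|\dot\zeta|=4$ whenever $-(\Lambda+3)\le\zeta\le-1$. We use three moves. In each of them, $s$ is measured from the start of the move.

\emph{Lift:} $f_N=2\beta(s)$ for $0\le s\le1$. A point $(X,Y)$ is moved to $(X+\varphi(Y),Y+2)$, where $\varphi$ is continuous, $|\varphi|\le1$, and $\varphi=1$ for $Y>0$.

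\emph{Kick number $k$:} $f_N=\beta(s)\,h_k(X-s-c_k)$ for $0\le s\le1$, with a constant $c_k$. Since $h_k\ge0$, a point with $Y\ge1$ stays in the upper phase. It is moved to $(X+1,Y+h_k(X-c_k))$.

\emph{Sweep:} $f_N=\dot\zeta(s)$ for $0\le s\le s_0$. A point with $1\le Y\le\Lambda+3$ spends the time $\mathrm{const}-Y/2$ in the lower phase. It is therefore moved to $(X+(Y-2)+c,\,Y)$, with a fixed constant $c$.

The stage consists of one lift followed by $N$ cycles, where cycle $k$ is kick number $k$ followed by a sweep. Its duration is $s_N=1+N(1+s_0)$, and we put $f_N=0$ outside $[0,s_N]$. Choose $c_k=(k-1)(1+c)$. Then cycle $k$ maps $z+(c_k,2)$ to $F_k(z)+(c_{k+1},2)$, as long as the height stays in $[1,\Lambda+3]$. Since $\sum_k\max h_k<\Lambda$, this is the case for all points that start the stage with $|Y|\le1$. The stage has the following properties.

\begin{enumerate}
\item[(P1)] $f_N$ is smooth, $\|f_N\|_{C^1}\le C$, and $\|f_N\|_{C^k}\le C_kN^{4k}$ for all $k$.
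\item[(P2)] Every solution satisfies $|Y(s)-Y(0)|\le\Lambda+4$ on $[0,s_N]$.
\item[(P3)] A solution starting with $0<|Y|\le1$ meets no other solution during the stage. Its final position is $\mathcal F_N(\Pi(X,Y))+(c_{N+1},2)$, where $\Pi(X,Y):=(X+\varphi(Y),Y)$. Its final height lies in $[1,\Lambda+3]$.
\item[(P4)] On the strip $0<Y\le1$, the maps from time $0$ to time $s\in[0,s_N]$ are injective, area preserving, and Lipschitz uniformly in $s$.
\end{enumerate}

For the uniqueness in (P3), note that during a kick the solution lies in the open upper phase, where the field is smooth. During a lift or a sweep, $\dot Y$ is a given function of time for all solutions and $Y$ vanishes at no more than two instants, so $\dot X$ is determined a.e. For (P4), each partial move is a translation or a shear followed by a translation. The shear in a partial sweep is $1$-Lipschitz in $Y$, because all crossings occur at speed $4$.

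\medskip
\emph{Step 2: rescaling and concatenation.}

\smallskip
Let $t_j=2^{-j}$ for $j\ge1$. For integers $N_j$ to be chosen, put
\[
\ell_j=\frac{t_j}{10\,s_{N_j}},\qquad\kappa_j=\frac{\omega(e^{-N_j})}{t_j^{\,n+2}},\qquad H_j=\kappa_j\ell_j^2,
\]
and define
\[
a(t,x_1):=\sum_{j\ge1}\kappa_j\ell_j\,f_{N_j}\Big(\frac{t-t_j}{\ell_j},\frac{x_1}{\ell_j}\Big).
\]
The $j$-th term is supported in $t_j\le t\le1.1\,t_j$, and these intervals are disjoint. On the $j$-th interval, which we call stage $j$, the substitution $t=t_j+\ell_js$, $x_1=\ell_jX$, $x_2=H_jY$ turns the flow \eqref{eq:ex} into \eqref{eq:model}. Let $\Gamma_j\ge1$ be a Lipschitz constant, in the original variables, for the maps in (P4) on the strip $0<x_2\le H_j$.

For fixed $j$, both $\kappa_j$ and $H_j$ tend to $0$ as $N_j\to\infty$. We can thus choose $N_j\ge2^j$ inductively so that
\begin{equation}\label{eq:choice}
\kappa_j\le c_*2^{-j},\qquad H_j\le\frac{H_{j-1}}{16(\Lambda+4)}\quad(j\ge2),\qquad\Gamma_1\cdots\Gamma_{j-1}\le e^{N_j/2},
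\end{equation}
with a small fixed $c_*>0$. By (P1), the $j$-th term of $a$ has $C^1$ norm at most $C\kappa_j$. So the series converges in $C^1$, and $\|a\|_{C^1}\le1/4$ if $c_*$ is small.

Under the stronger hypothesis on $\omega$ we can also require $\kappa_j\le N_j^{-j}$. Since $\ell_j^{-1}\le CN_j^2$, the $j$-th term then has $C^k$ norm at most $C_kN_j^{6k-j}$. The series converges in every $C^k$ norm.

\medskip
\emph{Step 3: the co-moving volume at the start of stage $j$.}

\smallskip
Let $x^*$ maximize $x_1$ on $G_0\cap\Sigma$. Then $x^*\in\partial G_0$. By transversality and maximality, the projection onto $\Sigma$ of the outer normal at $x^*$ is a positive multiple of $e_1$. So, near $x^*$, we have $G_0=\{x_1\le\psi(x_2,x')\}$ with $\psi\in C^1$ and $\nabla_{x'}\psi=0$ at $x^*$. Define
\[
Z_j^\pm:=\Big\{|x_1-x_1^*|\le\frac{t_j}2,\quad\frac{H_j}4\le\pm x_2\le\frac{3H_j}4,\quad|x'-x'^*|\le t_j\Big\}.
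\]
By (P2) and \eqref{eq:choice}, no pathline moves by more than $H_j/8$ in the direction $e_2$ during $[0,t_j]$. A pathline that is at $x\in Z_j^\pm$ at time $t_j$ has therefore stayed in $\Omega^\pm$. It started with first coordinate $x_1\mp t_j$ and with $|x_2|\le H_j$. For $|x_2|\le H_j$ and $|x'-x'^*|\le t_j$ we have $\psi-x_1^*=o(t_j)$, because $H_j=o(t_j)$. Thus, for large $j$,
\begin{equation}\label{eq:inout}
Z_j^+\subset G(t_j),\qquad Z_j^-\cap G(t_j)=\emptyset .
\end{equation}

\medskip
\emph{Step 4: pairs of nearby points inside and outside $G(t)$.}

\smallskip
Fix $t>0$, and take $j$ so large that $1.1\,t_j\le t$ and \eqref{eq:inout} holds. In the variables of stage $j$, consider the points $z=(X,Y)\in W_{N_j}$ with $|X-x_1^*/\ell_j|\le t_j/(4\ell_j)$. Since $t_j/\ell_j\ge10$, they form a set of area at least $t_j/(16\ell_j)$. With each such $z$ and each $x'$ satisfying $|x'-x'^*|\le t_j$ we associate the pair
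\[
\big(\Pi^{-1}(z),x'\big),\qquad\big(\Pi^{-1}(\iota_{N_j}(z)),x'\big).
\]
Both $\Pi^{-1}$ and $\iota_{N_j}$ change $X$ by at most $1$. In the original variables, the first point thus lies in $Z_j^-$ and the second in $Z_j^+$. We follow both points from time $t_j$ to time $t$.

By (P3) and Lemma~\ref{lem:pair}, their distance at the end of stage $j$ is at most $e^{-2N_j}$; here we use $\ell_j,H_j\le1$. They then lie in the strip $0<x_2\le(\Lambda+3)H_j\le H_{j-1}$. Between stages the upper phase is translated rigidly. Hence (P3) and (P4) apply successively to the stages $j-1,\dots,1$, as far as these occur before time $t$. By \eqref{eq:choice}, the distance at time $t$ is at most $e^{-3N_j/2}$. Neither pathline meets another one during $[t_j,t]$. So \eqref{eq:inout} shows that at time $t$ the first point is outside $G(t)$ and the second is inside.

All the maps involved are injective and preserve volume. We have thus found sets $U\subset\R^n\setminus G(t)$ and $U'\subset G(t)$ with
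\[
|U|\ge C^{-1}t_j^{\,n-1}H_j,
\]
and a volume preserving bijection $U\to U'$ which moves each point by at most $e^{-3N_j/2}$.

Put $\eps_j=e^{-N_j}$. Let $u$ be the indicator of $G(t)$, and let $\bar u(x)$ be its mean over the ball of radius $\eps_j$ about $x$. Then $\bar u$ has Lipschitz constant at most $C/\eps_j$, and $\|u-\bar u\|_{L^1}\le m(G(t),\eps_j)$. For large $j$, the values of $\bar u$ at two paired points differ by at most $1/2$, while those of $u$ differ by $1$. Integrating over the pairs gives $\|u-\bar u\|_{L^1}\ge|U|/2$. Since $s_N\le CN$ and $N_j=|\log\eps_j|$, we conclude that
\[
m(G(t),\eps_j)\ge C^{-1}t_j^{\,n+1}\kappa_jN_j^{-2}=C^{-1}\,2^j\,\omega(\eps_j)\,|\log\eps_j|^{-2}.
\]
This proves \eqref{eq:loss}.
\end{proof}

Corollary~\ref{cor:vol} was deduced from \eqref{eq:tail}, so Theorem~\ref{thm:loss} also shows that the power $\lambda^{-2}$ in \eqref{eq:tail} cannot be improved.

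In \cite{BK}, a flow is called physically consistent if it is compatible with incompressibility, the bulk and interfacial balances of mass and momentum, Newtonian stresses, and nonnegative entropy production by interfacial friction. The examples given there use variable viscosities or prescribed body forces. The same devices work here.

\begin{proposition}[Physical consistency]\label{prop:phys}
The flow in Theorem~\textup{\ref{thm:main}(c)} can be chosen to solve the forced incompressible two-phase Navier--Stokes equations with density $1$ and constant surface tension. The one-sided viscosities and body forces are smooth and bounded, the viscosities are at least $2/3$, and Navier slip laws hold with smooth positive friction coefficients.
\end{proposition}

\begin{proof}
Let $a$ be the smooth function from Theorem~\ref{thm:loss}, and let $\chi$ be the cut-off from Section~\ref{sec:setting}. The maps $\Psi_t(x)=x+t\chi(x_2)e_1$ preserve volume and fix $\Sigma$ pointwise. They carry the pathlines of \eqref{eq:ex} to those of
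\[
v^\pm=\pm e_1+w,\qquad w=\big(\chi(x_2)+t\chi'(x_2)\tilde a\big)e_1+\tilde a\,e_2,\qquad\tilde a=a\big(t,x_1-t\chi(x_2)\big).
\]
The field $w$ is smooth and divergence-free, with all derivatives bounded. The new co-moving volumes are $\Psi_t(G(t))$. The distances in Step~4 grow by at most the factor $1+t$, so \eqref{eq:loss} persists.

On $\Sigma$ the mass transfer rate is $\dot m=a$, and the shear rate on both sides is
\[
\varsigma:=\partial_2w_1+\partial_1w_2=1+(1-t^2)\,\partial_1a\ge\tfrac34 .
\]
Take the viscosities $\eta^\pm=1\pm a/\varsigma\ge2/3$, as functions of $(t,x_1)$, and the pressures $2\eta^\pm\partial_2w_2$. The Newtonian stresses then satisfy $S^\pm e_2=\eta^\pm\varsigma\,e_1$ on $\Sigma$. Therefore
\[
\dot m\,(v^+-v^-)-(S^+-S^-)e_2=2a\,e_1-2a\,e_1=0 .
\]
This is the interfacial momentum balance on a flat interface with constant surface tension. Choose $v^\Sigma=w_1e_1$, and let $\mathbf n^\pm=\mp e_2$ be the outer normals of the phases. Then
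\[
\alpha^\pm(v^\pm-v^\Sigma)_{\|}+(S^\pm\mathbf n^\pm)_{\|}=0\qquad\text{with }\alpha^\pm=\eta^\pm\varsigma>0 .
\]
In particular, both one-sided entropy productions are positive. The bulk momentum equations define the body forces.
\end{proof}

\begin{remark}
The function $a$ vanishes to infinite order at $t=0$ in the smooth case, and the construction depends on this. We do not decide whether finite perimeter is preserved for real-analytic or for generic smooth two-phase flows.
\end{remark}

\appendix
\section{Basic facts on the interface and on measures on pathlines}\label{app:A}

\begin{lemma}\label{lem:geo}
There is $\varrho_0\in(0,\delta_0]$, depending on the same quantities as $C$, such that for $t\in J$, $|d(t,z)|\le r_0/2$, $0<\varrho\le\varrho_0$ and $h>0$,
\[
\big|\{x\in B_\varrho(z):|d(t,x)-d(t,z)|\le h\}\big|\le Ch\varrho^{n-1}.
\]
If $z\in\Sigma(t)$, then $C^{-1}\varrho^{n-1}\le\HH(\Sigma(t)\cap B_\varrho(z))\le C\varrho^{n-1}$.
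\end{lemma}

\begin{proof}
We omit $t$. The vector $e=\nabla d(z)$ has length $1$. Choose $\varrho_0$ so that $|\nabla d-e|\le1/2$ on $B_{\varrho_0}(z)$. There $d$ increases with slope at least $1/2$ along lines parallel to $e$, and the first estimate follows from Fubini's theorem.

If $z\in\Sigma$, the set $\Sigma\cap B_\varrho(z)$ is a Lipschitz graph over a subset of $e^\perp$, which gives the upper bound. For $\xi\perp e$ with $|\xi|\le\varrho/4$ we have $|d(z+\xi)|\le\varrho/8$, so $d$ takes opposite signs at $z+\xi\pm\varrho e/2$. The projection of the graph thus contains a disc of radius $\varrho/4$, which gives the lower bound.
\end{proof}

The next lemma is a form of the superposition principle \cite{Am}. We write $\mathrm{ev}_t(\gamma)=\gamma(t)$.

\begin{lemma}\label{lem:pi}
Let $K$ be a bounded Borel set and $t_0\in J$. There is a finite Borel measure $\pi$ on $C(J;\R^n)$, concentrated on pathlines, such that $(\mathrm{ev}_{t_0})_\#\pi=\mathbf 1_K\,dx$ and $(\mathrm{ev}_t)_\#\pi\le M\,dx$ for all $t\in J$.
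\end{lemma}

\begin{proof}
For a smooth profile, \eqref{eq:diffuse} gives
\[
\partial_t\rho_\delta+\dv(\rho_\delta v_\delta)=\Theta g^++(1-\Theta)g^-+\delta^{-1}\Theta'(d/\delta)(\mu^+-\mu^-),
\]
where $g^\pm=\partial_t\rho^\pm+\dv(\rho^\pm v^\pm)$. By \eqref{eq:mu}, the last term is bounded uniformly in $\delta$, and it is supported in $\{|d|\le\delta\}$. Letting $\delta\to0$, we obtain $\partial_t\rho+\dv(\rho v)=g$ in the sense of distributions on $(0,T)\times\R^n$.

Let a superscript $\eps$ denote spatial convolution with a nonnegative mollifier supported in $B_\eps$, and put $u_\eps=(\rho v)^\eps/\rho^\eps$. This field is bounded by $V$ and smooth in $x$, and $\partial_t\rho^\eps+\dv(\rho^\eps u_\eps)=g^\eps$. Let $X_\eps$ be its flow starting at time $t_0$, with Jacobian determinant $\mathcal J_\eps$. Then
\[
\frac{d}{dt}\big(\rho^\eps(t,X_\eps)\,\mathcal J_\eps\big)=g^\eps(t,X_\eps)\,\mathcal J_\eps .
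\]
Since $\rho_*\le\rho^\eps\le\rho^*$, Gronwall's lemma yields $\mathcal J_\eps\ge1/M$.

Let $\pi_\eps$ be the image of $\mathbf 1_K\,dx$ under $x\mapsto X_\eps(\cdot,x)$. These measures have the required marginals. They are carried by a fixed compact set of $V$-Lipschitz curves, so a subsequence converges weakly to a measure $\pi$, which again has the required marginals.

Every curve in the support of $\pi$ is a uniform limit of integral curves of the fields $u_\eps$. Moreover, $u_\eps(t,x)$ lies in the closed convex hull of $\hat v(t,B_\eps(x))$. By the convergence theorem for upper semicontinuous differential inclusions with compact convex values \cite[Theorem~1.4.1]{AC}, the limit curve is a pathline.
\end{proof}

\section{A hyperbolic sequence of shear maps}\label{app:B}
The wavelengths of the functions $h_k$ below decrease fast enough to keep orbits in a bounded strip. They decrease slowly enough that few contracting segments meet a corner.

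\begin{lemma}\label{lem:pair}
There are $\Lambda\ge12$ and smooth $1$-periodic functions $h_k$, $k\ge1$, with
\[
0\le h_k\le\frac{\Lambda}{2k^2},\qquad|h_k'|\le\Lambda,\qquad|h_k^{(i)}|\le C_ik^{4i},
\]
such that the maps
\[
F_k(X,Y):=\big(X+Y+h_k(X),\ Y+h_k(X)\big),\qquad\mathcal F_N:=F_N\circ\dots\circ F_1,
\]
have the following property. For each $N$ there are a Borel set $W_N\subset\R\times[-\frac34,-\frac14]$, $1$-periodic in $X$ and of area at least $1/4$ per period, and an injective area preserving map $\iota_N:W_N\to\R\times[\frac14,\frac34]$ which changes $X$ by at most $1$, such that
\[
|\mathcal F_N(\iota_N(z))-\mathcal F_N(z)|\le e^{-2N}\qquad\text{for all }z\in W_N .
\]
\end{lemma}

\begin{proof}
Let $h_k$ be the mollification of $\Lambda\dist(\cdot,k^{-2}\Z)$ at the radius $\eta_k=\Lambda^{-2}k^{-4}$. The stated bounds hold. With $\mathcal Z_k=(2k^2)^{-1}\Z$, the function $h_k$ is affine with slope $\pm\Lambda$ on each component of $\{\dist(\cdot,\mathcal Z_k)>\eta_k\}$.

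For $z\in\R\times[-\frac34,-\frac14]$, write $(X_k,Y_k)=\mathcal F_k(z)$ and $(X_0,Y_0)=z$. Let $W_N$ be the set of those $z$ for which
\begin{equation}\label{eq:good}
\dist(X_{k-1},\mathcal Z_k)>\eta_k+(\Lambda-4)^{-k}\qquad\text{for }k=1,\dots,N .
\end{equation}
Each $F_k$ is an area preserving bijection of the cylinder $(\R/\Z)\times\R$, and all $Y_k$ lie in $[-1,\Lambda]$. The values of $X_{k-1}$ excluded by \eqref{eq:good} have measure at most $4k^2(\eta_k+(\Lambda-4)^{-k})$ per period. So the area per period removed from the strip is at most
\[
2\Big(\frac1{\Lambda^2}+\frac1{\Lambda-4}\Big)+4(\Lambda+1)\sum_{k\ge2}\Big(\frac1{\Lambda^2k^2}+\frac{k^2}{(\Lambda-4)^k}\Big)=O(\Lambda^{-1}).
\]
We fix $\Lambda\ge12$ so large that this is at most $1/4$.

For $z\in W_N$, put $\sigma_k=h_k'(X_{k-1})\in\{\pm\Lambda\}$. Take a nonzero solution of
\[
u_N=0,\qquad u_{k-2}=(2+\sigma_k)u_{k-1}-u_k\quad(k=N,\dots,1),
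\]
and put $w_k=u_k-u_{k-1}$ for $0\le k\le N$. Backward induction gives $|u_{k-2}|\ge(\Lambda-3)|u_{k-1}|$. Hence $|w_0|\ge(\Lambda-4)|u_0|>0$, and we may normalize $w_0=1$. Then $|u_{k-1}|\le(\Lambda-4)^{-k}$ for $1\le k\le N$. The recursion is equivalent to
\[
w_k=w_{k-1}+\sigma_ku_{k-1},\qquad u_k=u_{k-1}+w_k,
\]
which is the linearization of $F_k$ along the orbit of $z$.

Define $\iota_N(z):=z+(u_0,1)$. By \eqref{eq:good}, the points $X_{k-1}$ and $X_{k-1}+u_{k-1}$ lie in the same affine piece of $h_k$. Induction therefore gives $\mathcal F_k(\iota_N(z))=\mathcal F_k(z)+(u_k,w_k)$ exactly. For $k=N$ the difference is $(0,-u_{N-1})$, whose length is at most $(\Lambda-4)^{-N}\le e^{-2N}$.

Finally, the orbit of $\iota_N(z)$ has the same slopes $\sigma_1,\dots,\sigma_N$ as that of $z$, and these slopes determine $u_0$. So $\iota_N$ is injective. It is a translation on each of finitely many Borel sets, and hence preserves area.
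\end{proof}

\end{document}
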